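\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{op}{Open Problem}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}
\newcommand{\halt}{\mathsf{h}}
\newcommand{\snd}{{!}}
\newcommand{\rcv}{{?}}

\begin{document}

\begin{frontmatter}

\title{The First-Order and Monadic Theories of Piatetski-Shapiro Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which real $c>1$ does $\langle \nat;<,\{\fl{n^c} : n\in\nat\}\rangle$ have a decidable MSO theory? Elgot and Rabin proved in 1966 that every integer $c$ has this property. We show that no other exponent does. In fact, for every non-integer $c>1$ there is a modulus $m$ such that already the first-order theory of the word $(\fl{n^c} \bmod m)_{n\in\nat}$ is undecidable. The same holds for $\fl{n\log n}$, and for every Hardy field function of polynomial growth that grows at least like $x\log x$ and is not asymptotic to a monomial.
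\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec-intro}

The monadic second-order (MSO) theory of $\langle\nat;<\rangle$ is decidable by a theorem of B\"uchi \cite{buchi} from 1962. Four years later, Elgot and Rabin \cite{elgot-rabin} found that decidability survives the addition of certain unary predicates, among them the set of $c$th powers for any integer $c\ge2$. Their result has since been extended to value sets of polynomials \cite{siefkes}, to morphic predicates \cite{carton-thomas}, and to sets such as $\{n\fl{\sqrt n}\}$ and $\{n\fl{\log n}\}$ \cite{fratani}. In the opposite direction, B\"uchi and Landweber \cite{buchi-landweber} asked for an interesting computable predicate whose theory is undecidable. The primes are not expected to be one, since their theory is decidable under the linear case of Schinzel's hypothesis \cite{bjw}.

This paper determines what happens to the theorem of Elgot and Rabin when $c$ is not an integer. For a real function $f$ write
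\[
P_f=\{\fl{f(n)} : n\in\nat\}\cap\nat
\qquad\text{and}\qquad
\alpha_{f,m}(n)=\fl{f(n)} \bmod m .
\]
When $f(x)=x^c$ with $c>1$ not an integer, $P_f$ is known as a \emph{Piatetski-Shapiro sequence}. For instance, $c=3/2$ gives $\{0,1,2,5,8,11,14,18,22,27,\ldots\}$. Congruence classes are MSO-definable: the formula
\[
\exists X\colon\; 0\in X \,\land\, x\in X \,\land\, \forall y.\,(y\in X \Longleftrightarrow y+1\notin X)
\]
says that $x$ is even. An MSO sentence about $P_f$ can therefore inspect the word $\alpha_{f,m}$ for any modulus $m$. The methods of \cite{elgot-rabin,siefkes,carton-thomas} apply to sequences that are ultimately periodic modulo every $m$, which $\fl{n^c}$ is not. On the other hand, these words are far from random: for $f(x)=x^c$ the number of factors of $\alpha_{f,m}$ grows only polynomially with their length \cite{ddmss}. Our main result shows that they nonetheless encode arbitrary computations.

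\begin{theorem}
\label{thm-main}
Let $f$ belong to a Hardy field. Suppose that $\varepsilon x\log x\le f(x)\le x^{1/\varepsilon}$ for some $\varepsilon>0$ and all large $x$, and that there is no integer $j$ for which $f(x)/x^j$ has a finite non-zero limit.
\begin{itemize}
\item[(a)] There exists $m$ such that the halting problem reduces to the first-order theory of the word $\alpha_{f,m}$.
\item[(b)] The halting problem reduces to the MSO theory of $\langle\nat;<,P_f\rangle$.
\end{itemize}
\end{theorem}

Examples are $x\sqrt x$, $x^{\sqrt2}$, $x^{\pi}$, $x\log x$ and $x^2/\log x$. In particular, for $c>1$ the MSO theory of $\langle\nat;<,\{\fl{n^c}\}\rangle$ is decidable if and only if $c$ is an integer. The proof is unconditional and uses no arithmetic property of $c$ or of the values of $f$.

To our knowledge, decidability was not settled in the literature for any of these examples. The nearest negative results concern structures with addition. Brown and Konieczny \cite{brown-konieczny} prove undecidability of Presburger arithmetic expanded by rounded Hardy field functions, and Karimov, Nieuwveld and Ouaknine \cite{rich} simulate counter machines in Presburger arithmetic expanded by various special sequences. We have only the order relation and unary predicates at our disposal. The nearest positive results concern codings of a rotation on a torus. Berth\'e et al.\ \cite{toric} obtain decidable MSO theories for large classes of such codings, by way of Sem\"enov's theorem on almost-periodic words \cite{semenov}. Locally, $\alpha_{f,m}$ is also a coding of a minimal map of a torus, but the parameter of that map drifts slowly through all of its values. It is this drift that we exploit.

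The argument has four steps.
\begin{enumerate}
\item[(a)] A sequence with $\omega(4j)=2\omega(j)$ repeats each of its entries at a later time and in the same order, and so behaves like a queue (Section~\ref{sec-queue}). Using an order-preserving map as a queue is an idea familiar from undecidability proofs for real-time logics \cite{alur-henzinger}.
\item[(b)] A parabola with its vertex at height $0$ reaches height $j$ at a time proportional to $\sqrt j$. These times satisfy the relation in (a), and Kronecker's theorem allows us to load the queue with any data (Section~\ref{sec-completeness}).
\item[(c)] A smooth curve is only approximately a parabola, and the error may be huge over the length of a computation. We show that a first-order sentence can force the relation in (a) to hold \emph{exactly} (Section~\ref{sec-soundness}). This is the main step.
\item[(d)] If $f$ grows faster than $x^2$, then every digitised parabola occurs in $\alpha_{f,m}$. If $f$ grows more slowly, then it occurs in a word that is first-order interpretable in $\alpha_{f,m}$ (Section~\ref{sec-hardy}).
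\end{enumerate}
Section~\ref{sec-applications} draws the consequences for monadic theories.

\section{Mathematical background}
\label{sec-background}

We regard a finite or infinite word as a structure with the order on its positions and one unary predicate for each letter. We write $\intg_m$ for $\intg/m\intg$, and $\alpha_{g,m}[a,b]$ for the word $\alpha_{g,m}(a)\cdots\alpha_{g,m}(b)$ over $\intg_m$. The functions $f$ that we study need only be defined for large $x$, since finitely many letters of $\alpha_{f,m}$ or elements of $P_f$ will never matter.

Let $\Delta g(n)=g(n+1)-g(n)$. If $i\ge1$ and $g$ is of class $C^i$, then
\begin{equation}
\label{eq-diff}
\Delta^i g(n)=g^{(i)}(y)\ \text{ for some } y\in[n,n+i],
\qquad
|\Delta^i\fl{g}(n)-\Delta^i g(n)|<2^{i-1}.
\end{equation}
We also need three standard interpolation inequalities. Below, $|I|$ is the length of $I$, and maxima and minima are over $I$ unless stated otherwise.

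\begin{lemma}
\label{lem-interp}
For each $d\ge1$ there exists $c_d$ such that the following hold for every compact interval $I$ and every $\phi\in C^d(I)$.
\begin{itemize}
\item[(a)] $|I|^d\min|\phi^{(d)}|\le c_d\max|\phi|$.
\item[(b)] $|I|\max|\phi'|\le c_d\,(\max|\phi|+|I|^d\max|\phi^{(d)}|)$.
\item[(c)] If $d\ge3$ and $I=[0,d]$, then
\[
\max|\phi''|\le c_d\Bigl(\max_{n=0,\ldots,d-2}|\Delta^2\phi(n)|+\max|\phi^{(d)}|\Bigr).
\]
\end{itemize}
\end{lemma}
\begin{proof}
By rescaling we may take $I=[0,d]$ throughout. Then (a) follows from~\eqref{eq-diff}. For (b) and (c), replacing $\phi$ by its Taylor polynomial of degree $d-1$ changes all quantities involved by $O(\max|\phi^{(d)}|)$. On polynomials of degree below $d$, (b) holds because the space is finite-dimensional, and (c) holds because both sides are norms on its quotient by the affine functions.
\end{proof}

A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation \cite{rosenlicht}. All functions built from real constants and $x$ by arithmetic operations, $\exp$ and $\log$ lie in one Hardy field, and every Hardy field can be enlarged to contain $\rel$, $x$ and $\log x$. Each element of a Hardy field is eventually monotone and has a limit in $\rel\cup\{\pm\infty\}$.

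We only use the following properties. Call $f$ \emph{admissible of order $k\ge2$} if it is of class $C^{k+1}$ on a half-line and
\begin{itemize}
\item[(A1)] $f^{(k-1)}(x)\to\infty$ and $f^{(k)}(x)\to0$;
\item[(A2)] $f^{(k)}(x)\ge x^{-3/2}$ and $-2f^{(k)}(x)\le xf^{(k+1)}(x)\le0$ for all large $x$;
\item[(A3)] if $k=2$, then $\liminf_{x\to\infty} xf''(x)>0$.
\end{itemize}

\begin{lemma}
\label{lem-admissible}
Every $f$ as in Theorem~\ref{thm-main} is admissible.
\end{lemma}
\begin{proof}
There is $k\ge2$ with $f(x)/x^{k-1}\to\infty$ and $f(x)/x^k\to0$. All relevant limits exist, so l'H\^opital's rule gives (A1). Hence $f^{(k)}$ is eventually positive and decreasing, and $xf^{(k+1)}(x)/f^{(k)}(x)$ has a limit $-\theta\le0$. If $\theta>1$, then $f^{(k)}$ would be integrable, contrary to (A1). Thus $0\le\theta\le1$, which implies (A2). For (A3), apply l'H\^opital's rule twice to $f(x)/(x\log x)$.
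\end{proof}

We use two density theorems. First, the square roots of the squarefree positive integers are linearly independent over $\rat$ \cite{besicovitch}. By Kronecker's theorem \cite[Chap.~XXIII]{hardy-wright}, for distinct squarefree $\nu_1,\ldots,\nu_d$ and any $m\ge1$, the point $(y\sqrt{\nu_1},\ldots,y\sqrt{\nu_d})$ therefore enters every non-empty open subset of $(\rel/m\intg)^d$ for arbitrarily large real $y$. Second, for irrational $\beta$ the map
\begin{equation}
\label{eq-skew}
(y_0,\ldots,y_{d-1})\mapsto(y_0+y_1,\ \ldots,\ y_{d-2}+y_{d-1},\ y_{d-1}+\beta)
\end{equation}
on $(\rel/m\intg)^d$ is minimal, that is, all of its forward orbits are dense \cite{furstenberg}.

Our source of undecidability is the following. A \emph{2-tag system} has a finite alphabet $\Sigma$, a halting letter $\halt\in\Sigma$, and a non-empty word $\pi(\sigma)$ for each $\sigma\ne\halt$. One step rewrites $\sigma\sigma' v$ to $v\pi(\sigma)$, where $\sigma\neq\halt$ and $\sigma'$ are letters. We say that $u\in\Sigma^+$ \emph{halts} if it is eventually rewritten to a word starting with $\halt$. By a theorem of Cocke and Minsky \cite{cocke-minsky}, 2-tag systems simulate Turing machines. We fix one such that the halting problem reduces to deciding whether a given $u$ halts. We also fix an odd integer $p>|\Sigma|$ and identify $\Sigma$ with a subset of $\intg_p\setminus\{0\}$.

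\section{Queue words}
\label{sec-queue}

A \emph{queue word} is a finite sequence of actions $\snd\sigma$ (send $\sigma$) and $\rcv\sigma$ (receive~$\sigma$), where $\sigma\in\intg_p\setminus\{0\}$. It is \emph{valid} if, in each of its prefixes, the word of received letters is a prefix of the word of sent letters. Write $\snd v$ for the sequence of actions that sends the letters of $v$ in order, and for $u\in\Sigma^+$ let
\[
\Lcal_u=\snd u\;\{\rcv\sigma\,\rcv\sigma'\,\snd\pi(\sigma) : \sigma,\sigma'\in\Sigma,\ \sigma\ne\halt\}^*\;\rcv\halt .
\]
In a valid word of $\Lcal_u$, the letters sent but not yet received pass through the successive words of the tag system. Hence
\begin{equation}
\label{eq-tag}
u \text{ halts}\quad\Longleftrightarrow\quad \Lcal_u \text{ contains a valid word}.
\end{equation}
The language $\Lcal_u$ is first-order definable, effectively in $u$. Indeed, it suffices to say that the first maximal block of sends is $\snd u$ and starts the word, that the word ends with the maximal block of receives $\rcv\halt$, and that every other maximal block of receives has the form $\rcv\sigma\,\rcv\sigma'$ and is followed by the maximal block $\snd\pi(\sigma)$.

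We next read queue words off sequences $\omega(0),\ldots,\omega(J)$ in $\intg_p$. The \emph{increments of step $t$ at $j$} are
\[
\omega(j)-\omega(j-t),\qquad \omega(j+t)-\omega(j),\qquad \omega(j+2t)-\omega(j+t),
\]
provided that $t\le j\le J-2t$. Position $j$ \emph{sends} $\sigma$ if its three increments of step~$1$ are non-zero and the middle one is $\sigma$. It \emph{receives} $\sigma$ if $4\mid j$, its three increments of step $4$ are non-zero, and the middle one is $2\sigma$. If no position both sends and receives, the \emph{trace} of $\omega$ is the list of these actions in the order of their positions. Otherwise $\omega$ has no trace.

\begin{lemma}
\label{lem-valid}
If $\omega$ has a trace and $\omega(4j)=2\omega(j)$ whenever $4j\le J$, then the trace is valid.
\end{lemma}
\begin{proof}
For $4\le4j\le J-8$, the increments of step $4$ at $4j$ are twice those of step $1$ at $j$. Since $p$ is odd, $4j$ receives $\sigma$ if and only if $j$ sends $\sigma$. The map $j\mapsto4j$ is increasing and $4j>j$, so letters are received in the order in which they were sent, and each after it was sent.
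\end{proof}

The sequences produced by parabolas obey more relations than this one. They are still flexible enough to realise every valid word.

\begin{lemma}
\label{lem-realise}
Every valid queue word is the trace of a sequence $\omega(0),\ldots,\omega(J)$ with $\omega(0)=0$ and $\omega(e^2j)=e\,\omega(j)$ for all $e,j\ge1$ with $e^2j\le J$.
\end{lemma}
\begin{proof}
Let $\sigma_1,\ldots,\sigma_M$ be the letters sent. We first assign increasing real times to the actions, so that if the $i$th send has time $y_i$, then the $i$th receive has time $4y_i$. Call $4y_i$ \emph{pending} when the $i$th send has been assigned a time and the $i$th receive has not. Start at time $1$ and go through the word. For a send, choose a time larger than the current one and smaller than all pending times. For a receive, move to the least pending time, which exists by validity. Finally choose $Y$ larger than the last time used and smaller than all pending times. All choices are made in open intervals, so we can ensure that the ratios of $y_1,\ldots,y_M,Y$ are pairwise irrational.

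The squarefree integers have density $6/\pi^2>1/2$. Hence, as $T\to\infty$, we can choose integers $j_i=(1+o(1))Ty_i$ such that $j_i$ and $j_i+1$ are both squarefree. Put $J=\fl{TY}$. Define $\omega(j_i)=\sigma_i$ and $\omega(j_i+1)=2\sigma_i$, let $\omega$ vanish at $0$ and at all other squarefree integers, and extend it by $\omega(e^2\nu)=e\,\omega(\nu)$ for squarefree $\nu$.

The support of $\omega$ lies in a union of pairs $\{e^2j_i,\,e^2(j_i+1)\}$, with $e$ bounded independently of $T$. The numbers $e^2y_i$ are distinct, so for large $T$ different pairs are far apart. A send requires two points of the support among four consecutive positions, and this happens only for $e=1$. Near such a pair, the only non-zero differences of consecutive entries are $\sigma_i,\sigma_i,-2\sigma_i$. Thus the sending positions are exactly the $j_i$, and $j_i$ sends $\sigma_i$. As in Lemma~\ref{lem-valid}, the receiving positions are the $4j_i$ with $4y_i<Y$. For large $T$ these positions are distinct and occur in the required order.
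\end{proof}

\section{Parabolic words}
\label{sec-parabolic}

In this section we construct sentences that detect halting computations in digitised curves.

\begin{theorem}
\label{thm-core}
Let $k\ge3$ and $\Lambda\ge1$. There exist an integer $m\ge\Lambda+2^k$, a constant $K$, and a computable map that assigns to each $u\in\Sigma^+$ a first-order sentence $\varphi_u$ about finite words over $\intg_m$, with the following properties.
\begin{itemize}
\item[(a)] If $u$ halts, then $\alpha_{Q,m}[0,L]$ satisfies $\varphi_u$ for some $L$ and some quadratic polynomial $Q$ that takes no integer value on $\intg$.
\end{itemize}
Suppose that $g\in C^k[a,b]$, that $|g^{(k)}|\le\Lambda$, and that $\alpha_{g,m}[a,b]$ satisfies $\varphi_u$.
\begin{itemize}
\item[(b)] Every compact interval $I\subseteq[a,b]$ satisfies $|I|^{k-1}\min_I|g^{(k)}|\le K$.
\item[(c)] If $0<\max_{[a,b]}|g^{(k)}|\le\Lambda\min_{[a,b]}|g^{(k)}|$, then $u$ halts.
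\end{itemize}
\end{theorem}

\subsection{Records}

The construction uses a positive multiple $D$ of $4$. Its value depends only on $k$ and $\Lambda$ and is fixed in Section~\ref{sec-soundness}. Define the $2k-2$ slopes
\[
s_i=1+ipD\qquad(0\le i\le2k-3),
\]
put $S=s_{2k-3}+1$, and let $m$ be a multiple of $pD$ with $m>S$ and $m\ge\Lambda+2^k$.

Let $W$ be an integer sequence indexed by an interval. A \emph{record of slope $s$} in $W$ is a list of positions $n_0<n_1<\cdots<n_J$ such that $\Delta W(n_0-2)=s-1$ and, for $n_0\le n\le n_J$,
\[
\Delta W(n-1)=
\begin{cases}
s+1&\text{if } n\in\{n_0,\ldots,n_J\},\\
s&\text{otherwise.}
\end{cases}
\]
Its \emph{span} is the real interval $[n_0-2,n_J]$. In terms of
\[
V(n)=W(n)-W(n_0)-s(n-n_0),
\]
a record has the following shape. We have $V(n_0-2)=0$ and $V(n_0-1)=-1$, and from then on $V$ climbs in unit steps, reaching level $j$ at position $n_j$. Put $r_j=n_j-n_0$. The record is \emph{$u$-accepting} if every $r_j$ is divisible by $D$ and the sequence $\omega(j)=r_j/D \bmod p$ has a trace in $\Lcal_u$.

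The sentence $\varphi_u$ makes two assertions about a finite word $w$ over $\intg_m$.
\begin{itemize}
\item[(W1)] There is an integer sequence $W$, congruent to $w$ modulo $m$, such that $0\le\Delta W\le S$ and $|\Delta^2W|\le2$ everywhere.
\item[(W2)] For every $i$, the sequence $W$ has a $u$-accepting record of slope $s_i$.
\end{itemize}

Let us check that this is first-order. Since $m>S$, the value $\Delta W(n)$ is determined by $w(n)$ and $w(n+1)$, so (W1) is a local condition. A record is determined by its slope and the two positions $n_0,n_J$, and the set $\{n_0,\ldots,n_J\}$ is definable from them. Because $s_i\equiv1\pmod{pD}$, we have
\[
w(n_{j'})-w(n_j)\equiv(r_{j'}-r_j)+(j'-j)\pmod{pD}.
\]
Taking $j'-j\in\{1,4\}$, we can read off $r_{j'}-r_j$ modulo $pD$. We can thus say that all $r_j$ are divisible by $D$, and we can define the increments of $\omega$. As $4\mid D$, we then also have $w(n_j)-w(n_0)\equiv j\pmod4$, so the positions $n_j$ with $4\mid j$ are definable. Hence the trace is first-order interpretable, and its membership in $\Lcal_u$ is expressible.

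\subsection{From computations to parabolas}
\label{sec-completeness}

\begin{proof}[Proof of Theorem~\ref{thm-core}(a)]
Suppose that $u$ halts. By \eqref{eq-tag} and Lemma~\ref{lem-realise}, there is a sequence $\omega(0),\ldots,\omega(J)$ with trace in $\Lcal_u$ such that $\omega(0)=0$ and $\omega(e^2j)=e\,\omega(j)$. We claim that there are arbitrarily large integers $q$ with
\begin{equation}
\label{eq-kron}
2\sqrt{q\nu}\in D\omega(\nu)+(0,1/J)\pmod{pD}
\qquad\text{for all squarefree }\nu\le J .
\end{equation}
By Kronecker's theorem, there are arbitrarily large real $y$ for which each $y\sqrt\nu$ lies in the middle third of the corresponding interval. The gaps between consecutive numbers $2\sqrt q$ tend to zero, and the claim follows. Writing $j=e^2\nu$ and multiplying \eqref{eq-kron} by $e\le J$, we obtain
\begin{equation}
\label{eq-floor}
\fl{2\sqrt{qj}}\equiv D\omega(j)\pmod{pD}\qquad(0\le j\le J).
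\end{equation}

Take such a $q$ with $2\sqrt{qJ}+1\le q$, and let
\[
Q(x)=\frac{2x^2-1}{8q},\qquad L=2qS,\qquad W(n)=\fl{Q(n)} .
\]
The numerator is odd on $\intg$, so $Q$ takes no integer value there. On $[0,L]$ we have $0\le Q'\le S$ and $0<Q''<1$, which gives (W1) by \eqref{eq-diff}.

For an integer $s$ we have $Q(2qs+y)=Q(y)+sy+qs^2$. Moreover $\fl{Q(0)}=-1$ and $\fl{Q(\pm1)}=0$. The least positive integer $y$ with $Q(y)\ge j$ is $\fl{2\sqrt{qj}}+1$, and $Q'<1$ on $[0,q]$. Hence for each $s=s_i$ the positions
\[
n_j=2qs+\fl{2\sqrt{qj}}+1\qquad(0\le j\le J)
\]
form a record of slope $s$ inside $[0,L]$. It has $r_j=\fl{2\sqrt{qj}}$, so it is $u$-accepting by \eqref{eq-floor}. This proves (W2).
\end{proof}

\subsection{From smooth curves to computations}
\label{sec-soundness}

Let $g$ be as in the second half of Theorem~\ref{thm-core}, and let $W$ be given by (W1). The constants $C_1,\ldots,C_5$ below depend only on $k$ and $\Lambda$. In particular they do not depend on $D$, so we may choose $D$ with
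\begin{equation}
\label{eq-D}
D>2C_2+2\qquad\text{and}\qquad D>6C_4+6C_5 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-core}(b)]
The differences $\Delta W$ take each of the values $s_0,\ldots,s_{2k-3}$, so $b-a\ge k$. By \eqref{eq-diff} and (W1),
\[
|\Delta^k\fl{g}|<\Lambda+2^{k-1}\qquad\text{and}\qquad|\Delta^kW|\le2^{k-1}.
\]
Thus $\Delta^k(\fl g-W)$ is a multiple of $m$ of absolute value less than $m$, and vanishes. So $\fl g-W$ agrees on the integers of $[a,b]$ with a polynomial $R$ of degree less than $k$. The function $F=g-R$ satisfies
\[
F^{(k)}=g^{(k)}\qquad\text{and}\qquad\fl{F(n)}=W(n).
\]
By \eqref{eq-diff} we have $|\Delta^2F|<4$, and so $|F''|\le C_1$ on $[a,b]$ by Lemma~\ref{lem-interp}(c). It follows that
\begin{equation}
\label{eq-slope}
|F'(x)-\Delta W(n)|\le C_1+1\qquad(n\le x\le n+1).
\end{equation}
In particular $|F'|\le S+C_1+1$. Now apply Lemma~\ref{lem-interp}(a) to $F'$ with $d=k-1$.
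\end{proof}

For the rest of this section we assume the hypothesis of (c). By \eqref{eq-slope}, on the span of a record of slope $s$ we have
\begin{equation}
\label{eq-span}
|F'-s|\le C_2\coloneqq C_1+2 .
\end{equation}
A single record might lie close to a flat point of $F$, where $F$ does not resemble a parabola. This is why $\varphi_u$ asks for several records.

\begin{lemma}
\label{lem-good}
On the span of one of the records in (W2), the function $F''$ has no zero and $|F'''|\le C_3(F'')^2$.
\end{lemma}
\begin{proof}
Call a point \emph{special} if it is $a$, $b$, or a zero of $F''$ or $F'''$. Since $F^{(k)}$ has no zero, Rolle's theorem shows that there are at most $2+(k-2)+(k-3)=2k-3$ special points. There are $2k-2$ slopes, and by \eqref{eq-D} any two differ by more than $2C_2+2$. Hence some slope $s$ satisfies $|F'(y)-s|>C_2+1$ for all special $y$. By \eqref{eq-span}, the span of the record of slope $s$ lies strictly between two consecutive special points $y$ and $y'$. Moreover, for $x$ in the span, $F'(x)$ differs by more than $1$ from both $F'(y)$ and $F'(y')$.

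The function $|F''|$ is monotone on $[y,y']$. Moving from $x$ in the direction in which it decreases, we find an interval $I$ with endpoint $x$ such that
\[
\int_I|F''|=1\qquad\text{and}\qquad\max_I|F''|=|F''(x)| .
\]
Thus $|I|\ge1/|F''(x)|$. Apply Lemma~\ref{lem-interp} to $F''$ on $I$ with $d=k-2$. Part (a) and the hypothesis on $g^{(k)}$ give $|I|^d\max_I|F^{(k)}|\le\Lambda c_d|F''(x)|$. Part (b) then gives
\[
|F'''(x)|\le c_d(1+\Lambda c_d)\,\frac{|F''(x)|}{|I|}\le c_d(1+\Lambda c_d)\,F''(x)^2 . \qedhere
\]
\end{proof}

Fix the record provided by Lemma~\ref{lem-good}, and let $s$ be its slope. The next lemma does not say that $r_j$ is close to a multiple of $\sqrt j$. It says that the error changes slowly, which will be enough.

\begin{lemma}
\label{lem-sqrt}
There exist $N>0$ and a $C_4$-Lipschitz function $\rho$ on $[0,J]$ such that $|r_j-\sqrt{2Nj}-\rho(j)|\le C_5$ for $0\le j\le J$.
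\end{lemma}
\begin{proof}
Let $G(x)=F(x)-W(n_0)-s(x-n_0)$, so that $\fl{G(n)}=V(n)$. Then $G(n_0-1)<0$, whereas $G(n_0-2)\ge0$ and $G(n_0)\ge0$. As $G''$ has no zero on the span, it is positive there, and $G$ attains its minimum $\gamma<0$ at a point $x_*\in(n_0-2,n_0)$. Put $N=1/G''(x_*)$.

On $[x_*,n_J]$ we use $v=G'(x)\in[0,C_2]$ as a parameter. The derivative of $\log G''$ with respect to $v$ is $G'''/(G'')^2$. By Lemma~\ref{lem-good},
\begin{equation}
\label{eq-curv}
\exp(-C_3v)\le NG''(x)\le\exp(C_3v).
\end{equation}
Let $t=G(x)$. Since $dt/dv=v/G''(x)$, integration gives
\[
t-\gamma=\tfrac12Nv^2\theta^2
\qquad\text{with}\qquad
\exp(-C_3v/2)\le\theta\le\exp(C_3v/2).
\]
Let $\xi$ be the inverse of $G$ on $[x_*,n_J]$. For $t>\gamma$ we have $\xi'(t)=1/v$, and so
\[
\left|\xi'(t)-\sqrt{\frac{N}{2(t-\gamma)}}\right|
=\frac{|1-\theta^{-1}|}{v}
\le\frac{\exp(C_3v/2)-1}{v}\le C_4 .
\]
Therefore, on $[0,J]$,
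\[
\xi(t)-\xi(0)=\sqrt{2N(t+|\gamma|)}-\sqrt{2N|\gamma|}+\rho(t),
\]
where $\rho$ is $C_4$-Lipschitz. The difference of the two square roots is within $\sqrt{2N|\gamma|}$ of $\sqrt{2Nt}$. From $G(n_0)\ge0$, $n_0-x_*<2$ and \eqref{eq-curv} we get $N|\gamma|\le2\exp(C_2C_3)$. Finally $G(n_j-1)<j\le G(n_j)$ shows that $n_j=\ce{\xi(j)}$, so $r_j$ is within $1$ of $\xi(j)-\xi(0)$. We may take $C_5=1+2\exp(C_2C_3/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-core}(c)]
For $0\le 4j\le J$ let $E(j)=r_{4j}-2r_j$. The square roots in Lemma~\ref{lem-sqrt} cancel, leaving
\[
|E(j)-\rho(4j)+2\rho(j)|\le3C_5 .
\]
By \eqref{eq-D}, it follows that
\[
|E(j+1)-E(j)|\le6C_4+6C_5<D .
\]
But $E(0)=0$, and every $E(j)$ is divisible by $D$ because the record is $u$-accepting. Hence $E$ vanishes identically, and $\omega(4j)=2\omega(j)$. By Lemma~\ref{lem-valid} the trace of $\omega$ is valid. It belongs to $\Lcal_u$, so $u$ halts by \eqref{eq-tag}.
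\end{proof}

\section{Words generated by admissible functions}
\label{sec-hardy}

We now prove the following theorem. Together with Lemma~\ref{lem-admissible}, it gives Theorem~\ref{thm-main}(a).

\begin{theorem}
\label{thm-fo}
Let $f$ be admissible. There exist $m$ and a computable map $u\mapsto\psi_u$ to first-order sentences about finite words over $\intg_m$ such that $u$ halts if and only if $\psi_u$ holds in factors $\alpha_{f,m}[a,b]$ with $a$ arbitrarily large.
\end{theorem}

The latter condition is expressed by a first-order sentence about $\alpha_{f,m}$, and is not affected by changing a finite prefix of the word.

\subsection{Occurrences of parabolic words}

Approximating a smooth function locally by polynomials is a standard device in the study of Piatetski-Shapiro sequences; see, for example, \cite{ddmss}. We combine it with the compactness argument that bounds return times for toric words in \cite{toric}.

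\begin{lemma}
\label{lem-occur}
Let $k\ge3$ and $m,L\ge1$, and let $Q$ be a quadratic polynomial with no integer value on $\intg$. There exists $\delta>0$ with the following property. If $g\in C^k(I)$ satisfies $|g^{(k)}|\le\delta$ and $\max_Ig^{(k-1)}-\min_Ig^{(k-1)}\ge2m$, then $\alpha_{g,m}[a,a+L]=\alpha_{Q,m}[0,L]$ for some integer $a$ with $[a,a+L]\subseteq I$.
\end{lemma}
\begin{proof}
Let $d=k-1$, and let $\eta>0$ be the least distance from $Q(0),\ldots,Q(L)$ to $\intg$. A polynomial $R$ of degree at most $d$ satisfies $R(a+n)=\sum_{i\le d}\binom ni\Delta^iR(a)$. So there is $\varepsilon>0$ such that, if $\Delta^iR(a)$ is within $\varepsilon$ of $\Delta^iQ(0)$ modulo $m$ for all $i\le d$, then
\begin{equation}
\label{eq-close}
R(a+n)\text{ is within }\eta/2\text{ of }Q(n)\text{ modulo }m\qquad(0\le n\le L).
\end{equation}
Fix an irrational $\beta$ within $\varepsilon$ of $\Delta^dQ(0)$. If $\Delta^dR\equiv\beta\pmod m$, then the vector $(\Delta^iR(n))_{i<d}$ evolves under the minimal map \eqref{eq-skew}. The preimages of a non-empty open set under the iterates of this map cover the torus, and by compactness finitely many of them do. Hence there exists $H$ such that, for every such $R$ and every integer $n_1$, \eqref{eq-close} holds for some integer $a\in[n_1,n_1+H]$.

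Put $M=H+L+k$, and consider the integers $n$ with $[n,n+M]\subseteq I$. As $n$ runs through them, $\Delta^dg(n)$ moves in steps of size at most $\delta$. If $\delta$ is small in terms of $M$, its extreme values differ by at least $m$. So for one such integer $n_1$, the value $\Delta^dg(n_1)$ is within $\delta$ of a number $\beta'\equiv\beta\pmod m$. Let $R$ be the polynomial with $\Delta^dR=\beta'$ and $\Delta^iR(n_1)=\Delta^ig(n_1)$ for $i<d$. Since $|\Delta^k(g-R)|\le\delta$, summation gives $|g(n)-R(n)|\le2^M\delta$ for all integers $n\in[n_1,n_1+M]$. If $2^M\delta<\eta/2$, the lemma follows from \eqref{eq-close}.
\end{proof}

\subsection{Superquadratic functions}

\begin{proof}[Proof of Theorem~\ref{thm-fo} for order $k\ge3$]
Apply Theorem~\ref{thm-core} with $\Lambda=4$, and take $\psi_u=\varphi_u$. If $u$ halts, then by (A1) and Lemma~\ref{lem-occur}, the word from Theorem~\ref{thm-core}(a) occurs arbitrarily late in $\alpha_{f,m}$.

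Conversely, suppose that $\alpha_{f,m}[a,b]$ satisfies $\varphi_u$ with $a$ large. Then $0<f^{(k)}\le4$ on $[a,b]$. If $b\ge2a$, then Theorem~\ref{thm-core}(b) and (A2) give $a^2(2a)^{-3/2}\le K$, which is false for large $a$. So $b<2a$. By (A2), $f^{(k)}$ is non-increasing and $f^{(k)}(a)\le4f^{(k)}(b)$. Hence $u$ halts by Theorem~\ref{thm-core}(c).
\end{proof}

\subsection{Subquadratic functions}

Now let $f$ be admissible of order $2$. On windows of bounded length $f$ is nearly linear, so Lemma~\ref{lem-occur} does not apply to it. We pass to an inverse function instead.

For a large integer $s$, let $x_s$ be the point with $f'(x_s)=s$, and put
\[
h(x)=f(x)-sx,\qquad \tau=h(x_s),\qquad \kappa=f''(x_s).
\]
Note that $\kappa\to0$ as $s\to\infty$. Let $g\colon[\tau,\infty)\to[x_s,\infty)$ be the inverse of $h$, and let $v(t)=h'(g(t))$. The function $v$ is increasing, and $g'=1/v$.

\begin{lemma}
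\label{lem-inverse}
There exists $C_0\ge1$ such that for all large $s$ and all $t>\tau$ with $v(t)\le3$,
\[
C_0^{-1}\le\frac{v(t)}{\sqrt{\kappa(t-\tau)}}\le C_0
\qquad\text{and}\qquad
C_0^{-1}\le g'''(t)\sqrt\kappa\,(t-\tau)^{5/2}\le C_0 .
\]
\end{lemma}
\begin{proof}
By (A2) and (A3), $0\le-f'''\le C(f'')^2$ for some $C$ and all large $x$. Hence $\log f''$ is a Lipschitz function of $f'$, and $f''(g(t))$ is within a constant factor of $\kappa$ as long as $v(t)\le3$. Both estimates now follow from $v(\tau)=0$ and the identities
\[
(v^2)'=2f''(g),\qquad g'''=\frac{3f''(g)^2-vf'''(g)}{v^5}. \qedhere
\]
\end{proof}

Apply Theorem~\ref{thm-core} with $k=3$ and $\Lambda=8\cdot5^{5/2}C_0^2$ to obtain $m$, $K$ and $\varphi_u$. Fix an integer $U\ge1+6C_0^2K$. We will evaluate $\varphi_u$ on the digitisation of
\[
\bar g(t)=-g(t)-t .
\]
Close to $\tau$ the third derivative of $\bar g$ is large and Theorem~\ref{thm-core} gives no information. Conditions (ii) and (iii) below keep us away from that region.

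For a finite word $w$ over $\intg_m$, call a position $n$ \emph{marked} if $w(n)-w(n-1)=2$. Let $\nu_0<\cdots<\nu_l$ be the marked positions, and put $z(i)=-w(\nu_i)$. The sentence $\psi_u$ asserts the following.
\begin{itemize}
\item[(i)] All differences $w(n)-w(n-1)$ equal $1$ or $2$ in $\intg_m$, and $l\ge5$.
\item[(ii)] The last three gaps $\nu_{i+1}-\nu_i$ are at most $3$.
\item[(iii)] For $1\le i\le l-3$, the residue $\Delta^3z(i)$ has a representative in $[-4,4]$.
\item[(iv)] There are $1\le i'<i''\le l$ such that $\nu_{i'+1}-\nu_{i'}>U$ and the word $z(i')\cdots z(i'')$ satisfies $\varphi_u$.
\end{itemize}
All four conditions are first-order.

\begin{lemma}
\label{lem-marks}
Suppose that $\alpha_{f,m}[a,b]$ satisfies (i) and that $a$ is large. Then there are a large integer $s\equiv1\pmod m$ and consecutive integers $\tau<t_0<\cdots<t_l$ with $v(t_l)\le3$ such that $\nu_i=\ce{g(t_i)}$ and $z(i)=\alpha_{\bar g,m}(t_i)$ for all $i$.
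\end{lemma}
\begin{proof}
For large $n$ we have $|\Delta^2\fl f(n)|\le2$ by \eqref{eq-diff}. Since $m>8$, condition (i) implies that $\Delta\fl f$ takes values in $\{s,s+1\}$ throughout the factor, for a single $s\equiv1\pmod m$. This $s$ is large by (A1). Thus $\fl h$ increases by $1$ at marked positions and is constant otherwise, and the integers $t_i=\fl{h(\nu_i)}$ are consecutive. From $h(\nu_i-1)<t_i\le h(\nu_i)$ and the convexity of $h$ we obtain $t_i>\tau$ and $\nu_i=\ce{g(t_i)}$. Also $\Delta h(\nu_l-1)<2$ and $f''<1$, so $v(t_l)\le h'(\nu_l)\le3$. Finally,
\[
-\fl{f(\nu_i)}=-s\nu_i-t_i\equiv-\nu_i-t_i=\fl{\bar g(t_i)}\pmod m . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fo} for order $2$]
Suppose first that $\alpha_{f,m}[a,b]$ satisfies $\psi_u$ with $a$ large. Use the notation of Lemma~\ref{lem-marks}, and let $Z=\fl{\bar g}$. We show by downward induction that
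\[
|\Delta^3Z(t)|\le4\qquad(t_1\le t\le t_l-3).
\]
For $t=t_l-3$ this follows from (ii). Suppose that it holds at $t+1$, where $t\ge t_1>\tau+1$. By \eqref{eq-diff}, $g'''<8$ at some point of $[t+1,t+4]$. On $[t,t+4]$ the distance to $\tau$ varies by a factor of at most $5$, so Lemma~\ref{lem-inverse} gives $g'''\le\Lambda$ on all of $[t,t+4]$. Hence $|\Delta^3Z(t)|<\Lambda+4\le m-4$, and (iii) forces $|\Delta^3Z(t)|\le4$. This completes the induction, and also shows that $|\bar g'''|\le\Lambda$ on $[t_1,t_l]$.

By (iv), $\alpha_{\bar g,m}[t',t'']$ satisfies $\varphi_u$, where $t'=t_{i'}$ and $t''=t_{i''}$. Let $T=t'-\tau$, and suppose that $t''-\tau>2T$. Theorem~\ref{thm-core}(b) for $I=[t',t'+T]$ and Lemma~\ref{lem-inverse} give $(\kappa T)^{-1/2}\le6C_0K$. Then
\[
\nu_{i'+1}-\nu_{i'}<1+\frac1{v(t')}\le1+C_0(\kappa T)^{-1/2}\le U,
\]
contrary to (iv). Therefore $t''-\tau\le2T$. By Lemma~\ref{lem-inverse}, $|\bar g'''|$ is positive on $[t',t'']$ and varies there by a factor of at most $2^{5/2}C_0^2\le\Lambda$. So $u$ halts by Theorem~\ref{thm-core}(c).

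Conversely, suppose that $u$ halts. Let $s\equiv1\pmod m$ tend to infinity, and put $T=\kappa^{-1/4}$. By Lemma~\ref{lem-inverse}, on the interval $[\tau+T,\tau+2T]$ we have $v=O(\kappa^{3/8})$ and $g'''=O(\kappa^{1/8})$, while $g''$ varies by at least a constant times $\kappa^{-1/8}$. For large $s$, Theorem~\ref{thm-core}(a) and Lemma~\ref{lem-occur} thus provide integers $t'<t''$ in this interval such that $\alpha_{\bar g,m}[t',t'']$ satisfies $\varphi_u$.

Let $t_0=t'-1$, let $t_*$ be the largest integer with $v(t_*)\le1/2$, and put
\[
a=\ce{g(t_0)}-1,\qquad b=\ce{g(t_*)} .
\]
For large $s$ we have $t_*>t''+5$, and $0<h'<1$ on $[a,b]$. Hence $\alpha_{f,m}[a,b]$ satisfies (i), its marked positions are the $\ce{g(t)}$ for $t_0\le t\le t_*$, and $z$ is the word $\alpha_{\bar g,m}[t_0,t_*]$. Since $(v^2)'=O(\kappa)$, we have $v>1/3$ on $[t_*-3,t_*]$, which gives (ii). On $[t',t_*]$ we have $0<g'''<1$, which gives (iii) by \eqref{eq-diff}. The gap $\ce{g(t'+1)}-\ce{g(t')}$ exceeds $1/v(t'+1)-1$, which tends to infinity, and so (iv) holds. Thus $\psi_u$ holds in arbitrarily late factors.
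\end{proof}

\section{Applications}
\label{sec-applications}

\subsection{Monadic theories}

With Lemma~\ref{lem-admissible}, the next result completes the proof of Theorem~\ref{thm-main}.

\begin{theorem}
\label{thm-mso}
Let $f$ be admissible. For some $m$, the halting problem reduces to the first-order theory of $\langle\nat;<,m\nat,P_f\rangle$, and hence to the MSO theory of $\langle\nat;<,P_f\rangle$.
\end{theorem}
\begin{proof}
Take $m$ from Theorem~\ref{thm-fo}. By (A1), the sequence $\fl{f(n)}$ is eventually strictly increasing. If we list the elements of $P_f$ in order and label each with its residue modulo $m$, we therefore obtain a word that shares a suffix with $\alpha_{f,m}$. The residues are first-order definable from $<$ and $m\nat$, so the sentences of Theorem~\ref{thm-fo} can be relativised to $P_f$. The set $m\nat$ is MSO-definable in $\langle\nat;<\rangle$.
\end{proof}

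\begin{corollary}
Let $c>0$ be real. The MSO theory of $\langle\nat;<,\{\fl{n^c} : n\in\nat\}\rangle$ is decidable if and only if $c\le1$ or $c$ is an integer.
\end{corollary}
\begin{proof}
For $c\le1$ the predicate is $\nat$, and B\"uchi's theorem applies. Integers $c\ge2$ are covered by \cite{elgot-rabin}. In all other cases $x^c$ is admissible of order $\ce c$.
\end{proof}

The position of the floor function thus matters: the MSO theories of $\{n\fl{\sqrt n}\}$ and $\{n\fl{\log n}\}$ are decidable \cite{fratani}, whereas those of $\{\fl{n\sqrt n}\}$ and $\{\fl{n\log n}\}$ are not. Undecidability also persists when the admissible function is only a lower-order term, as in $x^3+x\sqrt x$.

\begin{corollary}
Let $f=R+g$, where $R\in\rat[x]$, the function $g$ is admissible, and $f'(x)\to\infty$. Then the MSO theory of $\langle\nat;<,P_f\rangle$ is undecidable.
\end{corollary}
\begin{proof}
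Choose $N\ge1$ such that $R_1(x)=R(Nx)-R(0)$ has integer coefficients. The function $g_1(x)=g(Nx)+R(0)$ is admissible, and $\fl{f(Nn)}=R_1(n)+\fl{g_1(n)}$. For any $m$, the residue of $R_1(n)$ modulo $m$ depends only on that of $n$. In MSO we can count the elements of $P_f$ modulo $Nm$, and hence interpret a suffix of $\alpha_{g_1,m}$. Now apply Theorem~\ref{thm-fo} to $g_1$.
\end{proof}

\subsection{The remaining cases}

The modulus in Theorem~\ref{thm-fo} does not depend on $u$, but it is large. The proof uses it both to compare several slopes and to measure distances in first-order logic.

\begin{op}
Is the first-order theory of the binary word $(\fl{n\sqrt n}\bmod2)_{n\in\nat}$ decidable?
\end{op}

Our results also leave out functions between $x$ and $x\log x$, and functions whose leading term is a monomial with an irrational coefficient. In the second case the leading coefficient does not drift, so Lemma~\ref{lem-occur} is not available.

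\begin{op}
Is the MSO theory of $\langle\nat;<,P_f\rangle$ decidable for $f(x)=\sqrt2\,x^2+x\sqrt x$?
\end{op}

\end{document}
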